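\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\begin{document}

\title{\Large On the best constant and the possible growth rates of strongly minimal asymptotic bases of order $h$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} An asymptotic basis $A$ of order $h$ is strongly minimal if, for each $a\in A$, the number $E_a(x)$ of integers up to $x$ that need $a$ in every representation is $\gg_aA(x)^{h-1}$. For $1/h<\theta<1/(h-1)$ and $\alpha>0$, we construct such a basis with $A(x)\sim\alpha x^\theta$ and
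\[
 E_a(x)\sim\frac{\Gamma(1+\theta)^{h-1}}{(h-1)!\,\Gamma(1+(h-1)\theta)}\,A(x)^{h-1}
 \qquad\text{for every }a\in A,
\]
and we show that this constant is best possible. For $\theta=1/(h-1)$ the constants must decay with $a$, and we find the optimal exponent of decay. For $h\ge3$ we also determine all orders of growth of strongly minimal asymptotic bases. These results sharpen Chen's solution of a problem of Nathanson.

\section{Introduction}
We write $\Nzero$ for the nonnegative integers. Given $A\subseteq\Nzero$, let $A(x)$ count the elements of $A$ in $[0,x]$, and let $hA$ consist of all sums of $h$ elements of $A$, repetitions allowed. If $\Nzero\setminus hA$ is finite, then $A$ is an asymptotic basis of order $h$. To each element $a$ of such a basis we attach
\[
 E_a=hA\setminus h(A\setminus\{a\}),\qquad
 c_a=\liminf_{x\to\infty}\frac{E_a(x)}{A(x)^{h-1}}.
\]
The basis is \emph{strongly minimal}, in the sense of Nathanson~\cite{Nathanson}, when every $c_a$ is positive.

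Let $S_A(x)$ be the number of multisets of $h-1$ elements of $A$ with sum at most $x$. Since $E_a\subseteq a+(h-1)A$, we always have
\begin{equation}\label{trivial}
 E_a(x)\le S_A(x).
\end{equation}
Moreover, $A(x)^h\ge x-O(1)$ and $E_a(x)\le x+1$, so a strongly minimal basis satisfies
\begin{equation}\label{range}
 x^{1/h}\ll A(x)\ll x^{1/(h-1)}.
\end{equation}

Nathanson~\cite{Nathanson} gave examples at the lower end of \eqref{range} and asked whether the larger exponents can be reached. Chen~\cite{Chen} recently answered this question.\\
{\bf Theorem A.} For each $h\ge2$ and each $\theta\in(1/h,1/(h-1)]$, some strongly minimal asymptotic basis of order $h$ satisfies $A(x)\asymp x^\theta$.

The lower bound that Chen's proof gives for $c_a$ decays at least doubly exponentially in the index of $a$. Strongly minimal bases built from digits are studied in \cite{ChenChen,Chen25,ChenYan,LingTang,Tang}; they have $A(x)\asymp x^{1/h}$. For minimal bases of prescribed positive density, see \cite{ChenYang,EN}.

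Our first result is that the trivial bound \eqref{trivial} can be attained asymptotically by all elements at once. Put
\[
 \gamma_h(\theta)=\frac{\Gamma(1+\theta)^{h-1}}{(h-1)!\,\Gamma(1+(h-1)\theta)}.
\]
Recall that $f$ is regularly varying of index $\theta$ if $f(tx)/f(x)\to t^\theta$ for every $t>0$.

\begin{theorem}\label{thm1}
Let $h\ge2$, $1/h<\theta<1/(h-1)$ and $\alpha>0$. There is an asymptotic basis $A$ of order $h$ with $A(x)\sim\alpha x^\theta$ such that
\[
 E_a(x)\sim S_A(x)\sim\gamma_h(\theta)A(x)^{h-1}\qquad\text{for every }a\in A.
\]
More generally, $\alpha x^\theta$ may be replaced by any nondecreasing regularly varying function $f$ of index $\theta\in[1/h,1/(h-1)]$ with $f(x)/x^{1/h}\to\infty$ and $f(x)/x^{1/(h-1)}\to0$.
\end{theorem}

For $h=2$ the conclusion is $E_a(x)\sim A(x)$. The next theorem shows that no basis with the same exponent does better, even for a single element.

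\begin{theorem}\label{thm2}
Let $A$ be an asymptotic basis of order $h\ge2$, and let $\theta=\limsup_{x\to\infty}\log A(x)/\log x$. Then
\[
 c_a\le\gamma_h(\theta)\le\gamma_h(1/h)\quad(a\in A),\qquad
 \sum_{a\in A}c_a\le h\liminf_{x\to\infty}\frac{x}{A(x)^{h-1}}.
\]
\end{theorem}

Our third result allows the counting function to oscillate between the two ends of \eqref{range}.

\begin{theorem}\label{thm3}
Let $h\ge2$, and let $f$ be a positive nondecreasing function such that, for large $x$,
\begin{equation}\label{cond}
 x^{1/h}\ll f(x)\ll x^{1/(h-1)},\qquad f(2x)\ll f(x).
\end{equation}

\textup{(i)} There is a strongly minimal asymptotic basis $A$ of order $h$ with $A(x)\asymp f(x)$ and $c_a\ge a^{-1/(h-1)-o(1)}$ as $a\to\infty$ in $A$.

\textup{(ii)} There is an asymptotic basis $A$ of order $h$ with $A(x)\asymp f(x)$ and $\inf_ac_a>0$ if and only if $f(x)=o(x^{1/(h-1)})$.

Conversely, if $h\ge3$, the counting function of every strongly minimal asymptotic basis of order $h$ satisfies \eqref{cond}.
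\end{theorem}

\begin{corollary}\label{cor}
Among asymptotic bases of order $h\ge2$ with $A(x)\asymp x^\theta$, the supremum of $\inf_ac_a$ is $\gamma_h(\theta)$ if $1/h\le\theta<1/(h-1)$, and is $0$ if $\theta=1/(h-1)$. In the latter case the exponent in Theorem~\ref{thm3}\textup{(i)} is best possible.
\end{corollary}

Two questions are left open. We do not know whether the supremum is attained when $A(x)\asymp x^{1/h}$, and for $h=2$ we do not treat counting functions that violate $f(2x)\ll f(x)$.

From now on $p=h-1$. Implied constants may depend on $h$ and $f$, except that those in $\ll_h$ and $O_h$ depend on $h$ alone.

\section{Lemmas}

We write $\Z_q=\Z/q\Z$. Intervals consist of integers unless real numbers are mentioned, and $d\cdot I=\{dn:n\in I\}$. A \emph{progression} of rank $r$ and volume $\ell_1\cdots\ell_r$ is a set
\[
 b+d_1\cdot[0,\ell_1-1]+\cdots+d_r\cdot[0,\ell_r-1]\qquad(b\in\Z,\ d_i\in\Nzero).
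\]
It is \emph{proper} if its size equals its volume.

The first two lemmas are forms of the usual digit construction of thin bases; compare \cite[Lemma 2.5]{Chen}.

\begin{lemma}\label{split}
Let $1\le m\le h$, and let $P$ be a progression of rank at most $h$ and volume $V$ with $\min P=0$. Then $P=D_1+\cdots+D_m$, where each $D_i$ is a progression of the same rank, $\min D_i=0$, and $|D_i|\ll_hV^{1/m}$.
\end{lemma}

\begin{proof}
By splitting each factor separately, we reduce to $P=[0,N-1]$. Put $n=\lceil N^{1/m}\rceil$. For $N_1\ge1$, let $d=\lfloor N_1/n\rfloor$ and $N_2=N_1-(n-1)d$. Then $\max(1,d)\le N_2\le N_1/n+n$, and
\[
 [0,N_1-1]=d\cdot[0,n-1]+[0,N_2-1].
\]
Starting from $N$, apply this $m-1$ times. The remaining interval has at most $N/n^{m-1}+(m-1)n\le mn$ elements.
\end{proof}

\begin{lemma}\label{cover}
Let $1\le m\le h$ and $1\le Q\le N$, let $R_1,\dots,R_m\subseteq\Z_Q$, and let $y_1,\dots,y_m$ be integers with sum $y$. Put $I=[y,y+N]$. There are sets $T_i\subseteq[y_i-Q,y_i+N+hQ]$ with $T_i\bmod Q\subseteq R_i$ and $|T_i|\ll_h(N/Q)^{1/m}|R_i|$ such that
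\[
 \{n\in I:n\bmod Q\in R_1+\cdots+R_m\}\subseteq T_1+\cdots+T_m\subseteq I+[-hQ,hQ].
\]
\end{lemma}

\begin{proof}
Represent $R_i$ by a set $R_i'\subseteq(y_i-Q,y_i]$. Write $[0,\lfloor N/Q\rfloor+m]=D_1+\cdots+D_m$ by Lemma~\ref{split}, and take $T_i=R_i'+Q\cdot D_i$. If $n\in I$ and $n\equiv\sum r_i\pmod Q$ with $r_i\in R_i'$, then $(n-\sum r_i)/Q\in\sum D_i$. The other assertions are immediate.
\end{proof}

The next lemma lets us attach labels to summands in such a way that a sum with a small residue must use matching labels.

\begin{lemma}\label{label}
Let $z\in\Nzero$ and let $\Lambda$ be a finite set. For every sufficiently large $q$ coprime to $h!$, there are sets $F_i\subseteq\Z_q$ and residues $u_i(r,\lambda)\in\Z_q$, for $1\le i\le h$, $0\le r\le z$ and $\lambda\in\Lambda$, such that
\[
 |F_i|\ll_hq^{1/h},\qquad \sum_{i=1}^hF_i=\Z_q\setminus[0,z],\qquad \sum_{i=1}^hu_i(r,\lambda)=r,
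\]
and the following holds. Call the sets $[0,z]$, $F_i$ and $\{u_i(r,\lambda)\}$ \emph{cells}, regarding cells with different names as different. If a sum of $h$ cells, repetitions allowed, meets $[0,z]$, then either all of them are $[0,z]$, or they are $\{u_1(r,\lambda)\},\dots,\{u_h(r,\lambda)\}$ for a single pair $(r,\lambda)$.
\end{lemma}

\begin{proof}
Write $[0,q-z-2]=D_1+\cdots+D_h$ by Lemma~\ref{split}. Choose $(v_i)\in\Z_q^h$ uniformly among vectors with sum $z+1$, and put $F_i=v_i+D_i$. Independently for each $(r,\lambda)$, choose $(u_i(r,\lambda))_i$ uniformly among vectors with sum $r$. The cells other than $[0,z]$ thus form families of $h$ cells, and the displayed properties hold.

Consider $h$ cells that are not all $[0,z]$ and do not form a complete family. Then some family has two members whose multiplicities $m,m'\in[0,h]$ differ. Translating these members by $t$ and $-t$ preserves the distribution and translates the sum of the cells by $(m-m')t$. As $m-m'$ is invertible modulo $q$, the sum is a uniformly random translate of a fixed set $\Sigma$.

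At least one $D_i$ does not occur in $\Sigma$, and $|mD_i|\le m|D_i|$ for $m\ge1$ because $D_i$ has rank one. Hence $|\Sigma|\ll_{h,z}q^{p/h}$, and the sum meets $[0,z]$ with probability $O_{h,z}(q^{-1/h})$. The number of choices of cells is independent of $q$, so for large $q$ all these events can be avoided. The complete family $F_1,\dots,F_h$ misses $[0,z]$ by construction.
\end{proof}

Call a positive, nondecreasing, unbounded function $f$ \emph{steady} if $f(x')/f(x)\to1$ whenever $x\to\infty$ and $x'/x\to1$. Such a function satisfies $f(2x)\ll f(x)$. We now construct a set whose $p$-fold sums are almost all distinct, while the integers that are not such sums can be covered by few progressions.

\begin{lemma}\label{bulk}
Let $f$ be steady with $f(x)^p=o(x)$, and let $\Pi\ge2$ be an integer. There is an integer-valued function $\psi(X)\to\infty$ with the following property. For every function $\omega(X)\to\infty$, there are a set $B$ of positive integers and a set $Y\subseteq pB$ such that
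\[
 B(x)\sim f(x),\qquad Y(x)=S_B(x)+o(f(x)^p),
\]
and, for every large integer $X$ and every positive divisor $q$ of $\Pi^{\psi(X)}$:

\textup{(i)} $q$ divides every element of $B\cup Y$ that is at least $X/(8h)$;

\textup{(ii)} $Y\cap[X/(8h),8X]$ is covered by at most $\omega(X)$ intervals of length at most $X/q$;

\textup{(iii)} $(q\Z\cap[X/2,2X])\setminus pB$ is covered by at most $\omega(X)$ progressions of rank at most $h$ and volume at most $3X/q$, each contained in $(q\Z\cap[X/4,4X])\setminus Y$.
\end{lemma}

\begin{proof}
Let $y(n)$ be the least positive integer with $f(y(n))\ge n$. Then $f(y(n))\sim n$, so $n^p=o(y(n))$. Since $f(2x)\ll f(x)$, we also have $y(n')=o(y(n))$ whenever $n'=o(n)$. Choose nonnegative integers $m_s\to\infty$ with $m_{s+1}-m_s\in\{0,1\}$ such that $M_s=\Pi^{m_s}$ satisfies
\begin{equation}\label{Ms}
 M_s^32^{ps}\le y(2^s)
\end{equation}
for large $s$. For large $X$, put $s(X)=\lfloor\log_2f(X)\rfloor$ and $\psi(X)=m_{\lfloor s(X)/2\rfloor}$.

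Given $\omega$, take a nondecreasing integer-valued function $k(s)\to\infty$ with $k(2s)\le k(s)+1$. Then $k(s)=O(\log s)$ and $s-k(s)$ is nondecreasing. We abbreviate $k(s)$ to $k$. Finitely many quantities written $O_k(1)$ occur below, each bounded in terms of $f,h,\Pi$ and the value $k$. We let $k(s)$ grow so slowly that they are all $o(M_s)$, and are at most $\omega(X)$ when $s=s(X)$ and $X$ is large. Only $s\ge s_0$ are used, with $s_0$ large.

\step{Step 1. The blocks.}
An \emph{index of level $s$} is a multiple $n$ of $2^{s-k}$ in $[2^s,2^{s+1})$. For such $n$, put
\[
 \ell_n=2^{s-k},\qquad \ell_n'=2^{s-2k},\qquad t_n=2^{k^2}n,\qquad d_n=M_s(1+t_n+\cdots+t_n^{p-1}),
\]
\[
 B_n=b_n+d_n\cdot[0,\ell_n-1],\qquad B_n^\circ=b_n+d_n\cdot[\ell_n',\ell_n-1-\ell_n'].
\]
The numbers $b_n$ are chosen in increasing order of $n$. We take $b_n$ to be a multiple of $M_s$ in $[y(n),(1+1/k)y(n)]$ at distance more than $M_s^22^{ps}$ from every signed sum of at most $2p$ earlier numbers $b_{n'}$ of level at least $s-3k$. This is possible: by \eqref{Ms} there are at least $M_s^22^{ps}/k-1$ candidates, and only $O_k(1)M_s2^{ps}$ are excluded.

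The level of a set of indices is the level of its largest member. A set $\tau$ of $p$ indices, of level $s$, is \emph{good} if all its members have level at least $s-k$. For good $\tau$, let $b_\tau$, $P_\tau$ and $P_\tau^\circ$ be the sums over $n\in\tau$ of $b_n$, $B_n$ and $B_n^\circ$. Define
\[
 B=\bigcup_nB_n,\qquad Y=\bigcup_{\tau\text{ good}}P_\tau^\circ.
\]
If $\tau$ has level $s$, then $P_\tau\subseteq[b_\tau,b_\tau+W_s]$, where $W_s=p^22^{p(k^2+1)}M_s2^{ps}$ is nondecreasing in $s$.

\step{Step 2. The sets $P_\tau$ are proper and far apart.}
Let $\tau$ be good of level $s$, and suppose that $\sum_{n\in\tau}d_nx_n=0$ with integers $|x_n|<\ell_n$. The $t_n$ are distinct multiples of $t=2^{(k-1)^2+s-2k}$, and $c_n=t_n/t\le2^{4k}$. Dividing the relation by $M_{s-k}$ gives
\[
 \sum_{j=0}^{p-1}t^j\sum_{n\in\tau}c_n^jx_n'=0,
\]
where $x_n'$ is $x_n$ times a power of $\Pi$ and $|x_n'|\le\Pi^k2^s$. Each inner sum has absolute value at most $p2^{4kp}\Pi^k2^s<t$. Successive reduction modulo $t$ shows that all inner sums vanish, and the Vandermonde determinant gives $x_n=0$ for all $n$. Thus $P_\tau$ is proper.

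Next let $\tau'\ne\tau$ be good of level at most $s$. We claim that
\begin{equation}\label{apart}
 |b_\tau-b_{\tau'}|>4W_s.
\end{equation}
If $\tau'$ has level less than $s-k$, then $b_{\tau'}\le2p\,y(2^{s-k})$ and $W_s$ are both $o(y(2^s))$, whereas $b_\tau\ge y(2^s)$. Otherwise all members of $\tau\cup\tau'$ have level at least $s-2k$. Let $n$, of level $\sigma$, be the largest member of the symmetric difference. Since $s-2k\ge\sigma-3k(\sigma)$, the choice of $b_n$ gives
\[
 |b_\tau-b_{\tau'}|>M_\sigma^22^{p\sigma}\ge\Pi^{-4k}2^{-2pk}M_s^22^{ps}>4W_s.
\]
This proves \eqref{apart}. The same argument for single indices shows that the blocks $B_n$ are disjoint.

\step{Step 3. Counting.}
We have $\sum_{n\le N}\ell_n\sim N$ and $B_n\subseteq[y(n),(1+o(1))y(n)]$. As $f$ is steady, $B(x)\sim f(x)$.

By Step 2, the multisets formed by one element of each $B_n^\circ$, $n\in\tau$, with $\tau$ good, have distinct sums. Let $s=s(x)$; blocks meeting $[0,x]$ have level at most $s$. Any other multiset of $p$ elements of $B\cap[0,x]$ contains an element of a block of level at most $s-k$, or an element of $B_n\setminus B_n^\circ$ for a block of higher level, or two elements of one block. There are $O(2^{-k}f(x)^p)$ such multisets. Hence $Y(x)=S_B(x)+o(f(x)^p)$.

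\step{Step 4. Proof of \textup{(i)--(iii)}.}
Let $s=s(X)$ and $M=M_{s-2k}$. Then $q\mid M$ and $M_s^32^{ps}\le X$. Let $H_\tau$ be the smallest interval containing $P_\tau$. It lies in $[y(n),3p\,y(n)]$, where $n=\max\tau$. So if $H_\tau$ meets $[X/(8h),\infty)$, then $\tau$ has level at least $s-O(1)$, and its members have level at least $s-2k$. The same holds for single blocks. This proves (i), even with $M$ in place of $q$.

If $H_\tau$ meets $[X/(8h),8X]$, then $\tau$ has level $\sigma=s+O(1)$. There are $O_k(1)$ such $\tau$, and $W_\sigma\le X/M_s\le X/q$. This proves (ii).

For (iii), the multiples of $q$ in $[X/2,2X]$ that are not multiples of $M$, if any, lie in
\[
 q\cdot[1,M/q-1]+M\cdot\bigl[\lfloor X/(2M)\rfloor,\lfloor2X/M\rfloor\bigr].
\]
The multiples of $M$ in $[X/2,2X]$ outside every $H_\tau$ form $O_k(1)$ progressions of rank one. All these progressions have the required properties.

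It remains to cover $Z=(M\Z\cap[X/2,2X]\cap H_\tau)\setminus P_\tau$ for each of $O_k(1)$ sets $\tau$, of level $\sigma=s+O(1)$. We use Ruzsa's covering argument~\cite{Ruzsa}. Let $U=\sum_{n\in\tau}d_n\cdot[0,\ell_n']$. It is proper, so $2^{ps}/|U|=O_k(1)$. Take a maximal $Z_0\subseteq Z$ for which the translates $z+U$, $z\in Z_0$, are disjoint. These translates consist of multiples of $M$ in $[b_\tau,b_\tau+2W_\sigma]$, whence $|Z_0|=O_k(1)$. By maximality, $Z\subseteq Z_0+U-U$.

For $z\in Z_0$, the progression $z+U-U$ misses $P_\tau^\circ$, because $P_\tau^\circ+U-U\subseteq P_\tau$ and $z\notin P_\tau$. It lies in $[b_\tau-W_\sigma,b_\tau+2W_\sigma]$, so by \eqref{apart} it misses the rest of $Y$. It has rank $p$ and volume $O(2^{ps})\le X/q$, and it lies in $q\Z\cap[X/4,4X]$.
\end{proof}

The last lemma of this section concerns blocks of digits. Put $H=2h^2$, and fix a power $g\ge100H^2$ of $2^{hp}$. For $j\ge1$, let
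\[
 K_j=g^{j^5},\qquad N_j=g^jK_j,\qquad \delta_j(x)=\lfloor x/K_j\rfloor\bmod g^j\in\Z_{g^j}.
\]
Thus $\delta_1(x),\dots,\delta_k(x)$ are disjoint blocks of base-$g$ digits of $x\bmod N_k$. A carry in a sum of $m$ integers is at most $m-1$, so
\begin{equation}\label{carry}
 \delta_j(x_1+\cdots+x_m)\in\delta_j(x_1)+\cdots+\delta_j(x_m)+[0,m-1].
\end{equation}
Call $x$ \emph{$k$-admissible} if $\delta_j(x)\notin[-H,H]$ for $1\le j\le k$. Since
\begin{equation}\label{half}
 \sum_{j\ge1}(10H+1)g^{-j}\le\tfrac12,
\end{equation}
at least half of the residues modulo $N_k$ are $k$-admissible.

\begin{lemma}\label{digit}
Let $m\in\{p,h\}$ with $m\ge2$, and let $k\ge1$.

\textup{(i)} There are sets $U_1,\dots,U_m\subseteq\Z_{N_k}$ of $k$-admissible residues with $|U_i|=N_k^{1/m}$ and $\sum U_i=\Z_{N_k}$.

\textup{(ii)} Let $j\le k$ and $G_1,\dots,G_m\subseteq\Z_{g^j}\setminus[-H,H]$. There are sets $U_i\subseteq\Z_{N_k}$ of $k$-admissible residues, with $\delta_j(U_i)\subseteq G_i$ and $|U_i|\le|G_i|N_k^{1/m}$, whose sum contains every $n$ such that $\delta_j(n)-[0,m-1]\subseteq\sum G_i$.
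\end{lemma}

\begin{proof}
Regard each block as one digit of a mixed radix expansion. Every radix $\rho$ is an $m$th power, and $\Z_\rho$ is the sum of the sets $\rho^{(i-1)/m}\cdot[0,\rho^{1/m}-1]$ for $1\le i\le m$. Since $(2H+1)\rho^{1/m}<\rho$, each of these sets has a translate avoiding $[-H,H]$, and the translates still have sum $\Z_\rho$ (compare \cite[Lemma 2.4]{Chen}). Let $U_i$ consist of the residues each of whose digits lies in the corresponding $i$th translate. To represent $n$, choose the digits of the summands from the lowest place upwards, allowing for the incoming carry. This proves (i). For (ii), use $G_i$ at the $j$th block.
\end{proof}

\section{Main lemmas and proofs of the theorems}

We first complete the set of Lemma~\ref{bulk} to a basis by adding a thin set. Each modulus in the construction controls all elements except those of one stage. Hence, among $h+1$ consecutive moduli, one controls all $h$ summands of a given representation.

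\begin{lemma}\label{main1}
Let $f$ be steady with $f(x)^p=o(x)$. There are sets $B,T$ of positive integers such that $B(x)\sim f(x)$, $T(x)\ll_hx^{1/h}$, the set $A=B\cup T$ is an asymptotic basis of order $h$, and
\[
 E_a(x)\ge S_B(x)-o(A(x)^p)\qquad\text{for every }a\in A.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Parameters.}
Fix distinct primes $\pi_0,\dots,\pi_{h+1}>h$ with product $\Pi$, and take $\psi$ from Lemma~\ref{bulk}. Let $X_0=1$, and let $q_k=1$ for $k\le0$. For $k=1,2,\dots$ in turn, put
\[
 z_k=2X_{k-1},\quad \eta_k=\frac1{300h2^hk},\quad Q_k'=q_{k-h-1}\cdots q_{k-1},\quad J_k=k\Bigl(\frac{5hQ_k'}{\eta_k}\Bigr)^h.
\]
Choose an integer $e_k$ with $2^{e_k}\ge4h/\eta_k$, and let
\[
 \Lambda_k=[1,h+1]\sqcup\bigl([1,J_k]\times\Z_{e_k}\bigr).
\]
Let $q_k\ge((z_k+1)J_k)^h$ be a power of $\pi_{k\bmod(h+2)}$ for which Lemma~\ref{label} holds with $z_k$ and $\Lambda_k$. Denote the resulting objects by $F_i^{(k)}$ and $u_i^{(k)}(r,\lambda)$. Any $h+2$ consecutive moduli are pairwise coprime. Put $Q_k=Q_k'q_k$, and choose a power $X_k$ of $2$ such that
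\[
 \eta_kX_k\ge hQ_k,\qquad q_k\mid\Pi^{\psi(X)}\quad(X\ge X_k).
\]
In particular, $hz_k<q_k\le\eta_kX_k$ and $1/q_k\le\eta_k$.

Now apply Lemma~\ref{bulk} with $\omega(X)=k$ for $X_k\le X<X_{k+1}$. This gives $B$ and $Y$. Fix $k_0\ge h+2$ such that (i)--(iii) of that lemma hold for $X\ge X_{k_0}$.

\step{Step 2. Construction of $T$.}
For each power $X\ge X_{k_0}$ of $2$, in increasing order, we construct a set $T^X$ such that, with $T=\bigcup_XT^X$ and $A=B\cup T$,
\begin{equation}\label{TX}
 T^X\subseteq[X/(8h),4X],\qquad |T^X|\ll_hX^{1/h},\qquad [X,2X]\subseteq hA.
\end{equation}
This will show that $A$ is an asymptotic basis and that $T(x)\ll_hx^{1/h}$.

Let $X_k\le X<X_{k+1}$, and write $\eta=\eta_k$. The set $A\cap[0,z_k]$ is already determined, since $z_k<X/(8h)$. Let $G_i\subseteq\Z_{Q_k'}$ consist of the residues that, for each $1\le d\le h+1$, lie modulo $q_{k-d}$ in
\[
 F_i^{(k-d)}\cup\{u_i^{(k-d)}(r,d):0\le r\le z_{k-d}\}.
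\]
Then $\sum G_i=\Z_{Q_k'}$ and $|G_i|\ll_h(Q_k')^{1/h}$.

First apply Lemma~\ref{cover} to $[X,2X]$, with $m=h$, $Q=Q_k$, $|y_i-X/h|\le1$, and $R_i=G_i\times F_i^{(k)}$ under the Chinese remainder theorem. Put the resulting sets into $T^X$. Their sum contains every $n\in[X,2X]$ with $n\bmod q_k\notin[0,z_k]$.

Now fix $r\in[0,z_k]$. If $r\in A$, take the at most $k$ progressions given by Lemma~\ref{bulk}(iii) for $q=q_k$. If $r\notin A$, take the single progression $q_k\Z\cap[X/2,2X]$. In each factor $d\cdot[0,\ell-1]$ of these progressions, separate the indices by their class modulo $Q_k'$, and cut the values into ranges of length $\eta X/h$. We obtain at most $J_k$ progressions $P_{r,j}^X$ with the same union, each of the form
\[
 P_{r,j}^X=b+P',\qquad \min P'=0,\qquad P'\subseteq Q_k\Z\cap[0,\eta X].
\]
Write $P'=D_1+\cdots+D_h$ by Lemma~\ref{split}, so that $|D_i|\ll_h(X/q_k)^{1/h}$.

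We claim that there are integers $v_1,\dots,v_h\ge X/(8h)$ with sum $r+b$ such that
\begin{gather}
 v_i\bmod Q_k'\in G_i,\qquad v_i\equiv u_i^{(k)}\bigl(r,(j,\log_2X\bmod e_k)\bigr)\pmod{q_k},\label{vres}\\
 \operatorname{dist}\Bigl(\sum_{i\in I}v_i,\,Y\Bigr)>3\eta X\qquad(\varnothing\ne I\subsetneq[1,h]).\label{vfar}
\end{gather}
Choose independent uniform real numbers $\xi_1,\dots,\xi_p$ between $X/(6h)$ and $X/(5h)$, and put $\xi_h=r+b-\sum_{i\le p}\xi_i\ge X/(5h)$. Each nonempty proper partial sum lies between $X/(6h)$ and $5X$ and has probability density at most $30h/X$. By Lemma~\ref{bulk}(ii), the real numbers in this range within $4\eta X$ of $Y$ have measure at most $9k\eta X$. Since $2^h\cdot270hk\eta<1$, some choice avoids this set for all $I$.

Next choose residues modulo $Q_k$ satisfying \eqref{vres} whose sum is congruent to $r+b$. For $i\le p$, take $v_i$ in the chosen class with $|v_i-\xi_i|\le Q_k$, and put $v_h=r+b-\sum_{i\le p}v_i$. Every partial sum changes by at most $hQ_k\le\eta X$, and the claim follows.

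Put the sets $T_{r,j,i}^X=v_i+D_i$ into $T^X$. Then
\begin{equation}\label{exact}
 T_{r,j,1}^X+\cdots+T_{r,j,h}^X=r+P_{r,j}^X.
\end{equation}
These sets lie in $[X/(8h),4X]$, and their total size over all $r,j,i$ is $\ll_h(z_k+1)J_k(X/q_k)^{1/h}\le X^{1/h}$. If $n\in[X,2X]$ and $n\equiv r\pmod{q_k}$, then either $n-r$ lies in some $P_{r,j}^X$, or $r\in A$ and $n-r\in pB$. This proves \eqref{TX}.

\step{Step 3. Representations of $a+Y$.}
Fix $a\in A$. We show that
\begin{equation}\label{goal}
 a+y\in E_a\qquad\text{for all large }y\in Y\setminus\bigcup_{1\le m\le h-2}mA.
\end{equation}
This gives $E_a(x)\ge Y(x)-O(A(x)^{p-1})-O_a(1)$, which proves the lemma.

Certainly $a+y\in hA$. Let $a+y=x_1+\cdots+x_h$ with $x_i\in A$, and for each $x_i$ fix one set in the construction that contains it. Give $x_i$ \emph{stage} $\kappa$ if it comes from $B\cap[X_\kappa,X_{\kappa+1})$, or from $T^X$ with $X_\kappa\le X<X_{\kappa+1}$. An element of stage $\kappa$ lies in $[X_\kappa/(8h),2X_{\kappa+1}]$.

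Let $X_k\le y<X_{k+1}$, where $k$ is so large that $k-h\ge k_0$ and $a\le z_{k-h}$. All summands have stage at most $k+1$. Choose $\nu\in[k-h,k]$ such that none has stage $\nu-1$. Modulo $q_\nu$, every summand then has a cell:
\begin{itemize}
\item an element of stage at most $\nu-2$ is at most $z_\nu$, and we give it the cell $[0,z_\nu]$;
\item an element of $B$ of stage at least $\nu$ is divisible by $q_\nu$, and we give it the same cell;
\item an element of $T$ of stage in $[\nu,\nu+h+1]$ has the cell $F_i^{(\nu)}$ or $\{u_i^{(\nu)}(r,\lambda)\}$ prescribed in Step 2. In the second case $\lambda$ determines the stage.
\end{itemize}
Also $q_\nu\mid y$, so the sum is congruent to $a\in[0,z_\nu]$. Lemma~\ref{label} leaves two cases.

In the first case all cells are $[0,z_\nu]$. The summands not exceeding $z_\nu$ then have sum congruent to $a$ and less than $q_\nu$, so their sum equals $a>0$. If there were two or more of them, $y$ would be a sum of at most $h-2$ elements of $A$. Hence there is exactly one, and it is $a$.

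In the second case all summands come from $T$ and have a common stage $\kappa\ge\nu$. We show that this is impossible. We have $a\le z_\kappa$ and $y\ge X_\kappa/8-a\ge X_\kappa/(8h)$, so $q_\kappa\mid y$. Apply Lemma~\ref{label} again, now modulo $q_\kappa$. After reordering,
\[
 x_i\in T_{a,j,i}^{X^{(i)}}\qquad(1\le i\le h),
\]
with a common $j$ and with all $\log_2X^{(i)}$ congruent modulo $e_\kappa$. Let $X=\max_iX^{(i)}$ and $I=\{i:X^{(i)}=X\}$.

If $I=[1,h]$, then \eqref{exact} gives $y\in P_{a,j}^X$. This progression misses $Y$ because $a\in A$, a contradiction. Otherwise, let $v_i$ be the integers attached to $P_{a,j}^X$. Each of
\[
 a,\qquad \sum_{i\in I}(x_i-v_i),\qquad \sum_{i\notin I}x_i
\]
lies in $[0,\eta_\kappa X]$, the last because it is at most $4hX/2^{e_\kappa}$. Thus $|y-\sum_{i\in I}v_i|\le3\eta_\kappa X$, contrary to \eqref{vfar}. This proves \eqref{goal}.
\end{proof}

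When $f(x)^p$ can be comparable with $x$, we need a second construction. Its outline comes from Chen~\cite{Chen}: one window is protected at a geometric scale, the elements take turns according to a $2$-adic schedule, most summands are confined to about a $1/h$ part of a period, and two-element residue sets handle $h=2$. Here a single window serves many elements at once, and the modulus that isolates an element is not much larger than the number of its competitors. These changes give the optimal exponent.

\begin{lemma}\label{main2}
Let $f$ be a positive nondecreasing function satisfying \eqref{cond}. There is a strongly minimal asymptotic basis $A$ of order $h$ with $A(x)\asymp f(x)$ such that, for large $a\in A$,
\[
 c_a\ge a^{-1/p}\exp\bigl(-O((\log a)^{4/5})\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Scales.}
After multiplying $f$ by a constant, we may assume that $f(x)^p\le x/(8h)$ for large $x$. Put $R=16h^4$. Fix a prime $q>h$ for which Lemma~\ref{label} holds with $z=0$ and $|\Lambda|=20hR+3$, and write $u_i(\lambda)=u_i(0,\lambda)$. For $s\ge s_1$, with $s_1$ large, put
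\[
 L=L_s=R^s,\qquad w=4h^2L,\qquad \Delta=\lfloor f(L)^p\rfloor,
\]
and let $k=k(s)$ be the largest integer with $K_{k+1}\le\Delta$. Then $k\to\infty$ and $kN_k=o(\Delta)$. Let $s_{t+1}$ be the least $s$ with $f(L_s)\ge2f(L_{s_t})$. By \eqref{cond},
\begin{equation}\label{ratio}
 2f(L_{s_t})\le f(L_{s_{t+1}})\ll f(L_{s_t}).
\end{equation}
We shall construct successively sets $A_s\subseteq[L/(2h),2RL]$ of $k$-admissible integers such that, with $A=\bigcup_sA_s$,
\begin{equation}\label{As}
 [L,RL]\subseteq hA,\qquad
 |A_s|\asymp f(L)\ \text{ if }s\in\{s_t\},\qquad |A_s|\ll L^{1/h}\ \text{ otherwise}.
\end{equation}
The constants here will be independent of the choices in Step 2. By \eqref{cond}, \eqref{ratio} and \eqref{As}, $A$ is an asymptotic basis with $A(x)\asymp f(x)$.

\step{Step 2. Isolating the elements.}
Let $\mathcal B_j$ be the union of the sets $A_s$ with $k(s)<j$. At these scales $\Delta<K_{j+1}$, so $|\mathcal B_j|\ll K_{j+1}^{1/p}$ and all elements of $\mathcal B_j$ are $O(K_{j+1}^2)$. By admissibility,
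\begin{equation}\label{old}
 b\in A,\quad\delta_j(b)\in[-H,H]\quad\Longrightarrow\quad b\in\mathcal B_j.
\end{equation}
In particular, $\mathcal A_j=A\cap[0,K_j)$ is contained in $\mathcal B_j$. Both sets are known as soon as $k(s)\ge j$.

Say that a prime $M$ \emph{isolates} $a\in\mathcal A_j$ if no other element of $\mathcal B_j$ is congruent to $a$ modulo $M$. Counting prime divisors of the differences, we see that all but $O(j^5K_{j+1}^{1/p})$ primes isolate $a$. By Chebyshev's estimate, there are $\gg j^{-5}g^{j^4}K_{j+1}^{1/p}$ primes with
\begin{equation}\label{M}
 q<M\le g^{j^4}K_{j+1}^{1/p}.
\end{equation}
For $j\ge j_0$, with $j_0$ large, a random such prime therefore fails to isolate $a$ with probability at most $g^{-j^4/2}$. Since $K_jg^{-3j^5/2}<1$, we can choose primes $M_{j,1},\dots,M_{j,3j}$ satisfying \eqref{M} such that each $a\in\mathcal A_j$ is isolated by one of them.

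List the pairs $(j,i)$, with $j\ge j_0$ and $1\le i\le3j$, lexicographically. If $(j,i)$ is in position $\nu$, where $2^e\le\nu<2^{e+1}$, assign to it the class $2^e(2\nu+1)$ modulo $2^{2e+1}$. These classes are pairwise disjoint, and the modulus is $O(j^4)$ because $\nu\le3j^2$. We say that the scale $s=s_t$ \emph{serves} $(j,M_{j,i})$ if $t$ lies in this class, $j\le k$ and $g^jM_{j,i}\le k$. For a fixed pair, these inequalities hold for all large $t$.

\step{Step 3. Covering outside a window.}
Let $I=[y,y+N]\subseteq[L,RL]$ with $qN_k\le N\le L/(8h)$. Write $y=cw+\varphi$ with $c\in\Nzero$ and $L\le\varphi<w+L$. Choose integers $y_i$ with sum $y$ such that $y_1-cw,y_2,\dots,y_h$ are within $1$ of $\varphi/h$.

A \emph{system on $I$} consists of $h$ sets $T_i\subseteq[y_i-Q,y_i+N+hQ]$ of $k$-admissible integers, where $Q\le qkN_k$. It is \emph{unlabelled} if $T_i\bmod q\subseteq F_i$ for all $i$, and has \emph{label} $\lambda$ if $T_i\bmod q\subseteq\{u_i(\lambda)\}$ for all $i$. Since $Q=o(L)$, every element $x$ of a system lies in $[L/(2h),2RL]$, and its least nonnegative residue modulo $w$ satisfies
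\begin{equation}\label{phase}
 L/(2h)\le x\bmod w\le w/h+L.
\end{equation}
Lemmas~\ref{cover} and~\ref{digit}(i), with modulus $qN_k$, give two \emph{standard} systems on $I$, each with $O(L^{1/h})$ elements. The first is unlabelled, and its sum contains $I\setminus q\Z$. The second has any prescribed label, and its sum contains $I\cap q\Z$ and lies within $hqN_k$ of $I$.

If $s$ serves $(j,M)$, put
\[
 Q=qMN_k,\qquad W=[pw+hQ,\,pw+hQ+\Delta]\subseteq[pw,\,pw+L/(4h)].
\]
Otherwise put $W=\varnothing$. Divide $[L,RL]\setminus W$ into at most $20hR$ intervals as above. Put both standard systems on each interval into $A_s$, using different labels for different intervals. If $s\in\{s_t\}$, also add $\lfloor f(L)\rfloor$ $k$-admissible integers from $[hw,2hw]$. This completes $A_s$ when $W=\varnothing$.

\step{Step 4. Covering the window.}
Suppose that $s$ serves $(j,M)$. If $n$ is congruent modulo $M$ to an element of $\mathcal A_j$, let $a(n)$ be the least such element. Put
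\[
 \Omega=\{n\in W\cap q\Z:\ a(n)\text{ is defined},\ \delta_j(n)\in3pH+[-p,p]\}.
\]
We cover $W\setminus\Omega$ by adding to $A_s$ the standard unlabelled system on $W$ and the following two systems on $W$. Each is obtained from Lemma~\ref{cover} and has a new label.

(a) Modulo $M$ use the sets $\Z_M\setminus(\mathcal A_j\bmod M),\{0\},\dots,\{0\}$, and modulo $N_k$ use Lemma~\ref{digit}(i). The sum contains every $n\in W\cap q\Z$ for which $a(n)$ is undefined, and no $n$ for which it is defined.

(b) Write $[3pH+1,3pH+g^j-h]=G_1+\cdots+G_h$ with intervals $G_i$, dividing each endpoint as equally as possible. These intervals avoid $[-H,H]$ modulo $g^j$. Use modulus $qN_k$ and Lemma~\ref{digit}(ii). The sum contains every $n\in W\cap q\Z$ with $\delta_j(n)\notin3pH+[-p,p]$. By \eqref{carry}, it contains no $n$ with $\delta_j(n)=3pH$.

These two systems have $O(k\Delta^{1/h})=O(f(L))$ elements.

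To cover $\Omega$, we add a set $V\subseteq[w,w+L]$ of $k$-admissible integers satisfying
\begin{equation}\label{V}
 M\mid v,\qquad \delta_j(v)\in3H+[-2h,2h]\qquad(v\in V).
\end{equation}
For $n\in\Omega$, the number $n-a(n)$ is a multiple of $M$ in $I'=[pw+pQ,pw+hQ+\Delta]$, and $\delta_j(n-a(n))\in3pH+[-h,p]$.

If $p\ge2$, apply Lemma~\ref{cover} to $I'$ with $m=p$ and $y_i=w+Q$. Use all residues modulo $q$, the residue $0$ modulo $M$, and Lemma~\ref{digit}(ii) with $G_i=3H+[-2h,2h]$. Let $V$ be the union of the resulting sets. Then $|V|\ll\Delta^{1/p}\le f(L)$, and $n\in a(n)+pV$ for every $n\in\Omega$.

If $p=1$, let $V$ consist of all $k$-admissible integers in $I'$ satisfying \eqref{V}. Then $|V|\ll f(L)$. Call $n\in\Omega$ a \emph{hole} if $n-a(n)\notin V$; this means that $\delta_i(n-a(n))\in[-H,H]$ for some $i\le k$, $i\ne j$. We cover the holes by one more system on $W$, with a new label $\lambda$.

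(c) Let $y_1,y_2$ be the integers attached to $W$ in Step 3. Let $T_1$ consist of the multiples $c$ of $M$ in $(y_1-Q,y_1]$ with $c\equiv u_1(\lambda)\pmod q$ and $\delta_i(c)\in\{2H,5H\}$ for all $i\le k$. For each hole $n$, some $c\in T_1$ makes $n-c$ $k$-admissible. Indeed, once the lower digits of $c$ are fixed, at most one of the two values of $\delta_i(c)$ gives $\delta_i(n-c)\in[-H,H]$. Let $T_2$ contain one such $n-c$ for each hole. Then $|T_1|+|T_2|\ll\Delta\le f(L)$.

An element $n'=n-c+c'$ of $T_1+T_2$ has $a(n')=a(n)$. Applying \eqref{carry} to $(n'-a(n))+c=(n-a(n))+c'$ gives
\begin{equation}\label{hole}
 \delta_i(n'-a(n'))\in[-5H,5H]\qquad\text{for some }i\le k,\ i\ne j.
\end{equation}
The construction is now complete, and \eqref{As} holds.

\step{Step 5. The sets $E_a$.}
Suppose that $s$ serves $(j,M)$ and that $M$ isolates $a\in\mathcal A_j$. Let $\Omega_a$ consist of the $n\in W\cap q\Z$ at distance more than $hQ$ from both ends of $W$ such that
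\[
 n\equiv a\pmod M,\qquad\delta_j(n)=3pH,\qquad \delta_i(n-a)\notin[-5H,5H]\quad(i\le k,\ i\ne j).
\]
For a uniform residue $n$ modulo $N_k$ with $\delta_j(n)$ prescribed, each $\delta_i(n-a)$ with $i\ne j$ is uniformly distributed. By \eqref{half} and $Q=o(\Delta)$,
\begin{equation}\label{count}
 |\Omega_a|\ge\frac{\Delta}{4qMg^j}.
\end{equation}

We claim that $\Omega_a\subseteq E_a$. Let $n\in\Omega_a$ and $n=x_1+\cdots+x_h$ with $x_i\in A$. We have $n<hw$, and elements of later scales are at least $RL/(2h)=2hw$. So each $x_i$ comes from an earlier scale and is at most $2L$, or comes from $V$, or comes from a system of scale $s$. In all cases $\rho_i=x_i\bmod w$ is at most $w/h+L$. Hence $\sum\rho_i$ equals $n-pw$ or $n-pw+w$.

Suppose that $\sum\rho_i=n-pw+w$. Then every $\rho_i\ge w/h-pL>2L$, so all summands come from systems. Since $q\mid n$, Lemma~\ref{label} shows that $n$ lies in the sum of a single labelled system. The standard labelled systems are excluded by the distance of $n$ from the ends of $W$. Systems (a) and (b) are excluded because $a(n)=a$ and $\delta_j(n)=3pH$. System (c) is excluded by \eqref{hole}.

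Therefore $\sum\rho_i=n-pw\le L/(4h)$. By \eqref{phase}, no summand comes from a system. Comparing quotients on division by $w$, we find that exactly $p$ summands come from $V$. Let $b$ be the remaining one. By \eqref{carry} and \eqref{V},
\[
 b\equiv a\pmod M,\qquad\delta_j(b)\in[-2ph-p,2ph]\subseteq[-H,H].
\]
Thus $b\in\mathcal B_j$ by \eqref{old}, and $b=a$ because $M$ isolates $a$. This proves the claim.

Finally, fix $a\in A$. Let $j\ge j_0$ be least with $a<K_j$, and let $M=M_{j,i}$ isolate $a$. For large $x$, let $t$ be largest with $2RL_{s_t}\le x$. Some scale $s_{t'}$ with $t-O(j^4)\le t'\le t$ serves $(j,M)$. By \eqref{ratio}, at that scale $\Delta\ge e^{-O(j^4)}f(x)^p$. Now \eqref{M} and \eqref{count} give
\[
 c_a\ge e^{-O(j^4)}K_{j+1}^{-1/p}>0.
\]
For large $a$ we have $K_{j-1}\le a$. Hence $K_{j+1}\le ae^{O(j^4)}$ and $j^4\ll(\log a)^{4/5}$, and the lemma follows.
\end{proof}

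For the remaining proofs, let $R_A(x)$ count the ordered $p$-tuples of elements of $A$ with sum at most $x$. Then
\begin{equation}\label{laplace}
 S_A(x)=\frac{R_A(x)}{p!}+O(A(x)^{p-1}),\qquad
 \int_0^\infty e^{-v}R_A(tv)\,dv=\Bigl(\int_0^\infty e^{-v}A(tv)\,dv\Bigr)^p,
\end{equation}
since both sides of the second identity equal $(\sum_{a\in A}e^{-a/t})^p$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
We use Karamata's theorem \cite[Theorem 1.7.1]{BGT}: if $U\ge0$ is nondecreasing and $\phi$ is regularly varying of index $\rho\ge0$, then $U(x)\sim\phi(x)$ if and only if $\int_0^\infty e^{-v}U(tv)\,dv\sim\Gamma(1+\rho)\phi(t)$ as $t\to\infty$. Together with \eqref{laplace}, it shows that
\begin{equation}\label{karamata}
 B(x)\sim f(x)\quad\Longrightarrow\quad S_B(x)\sim\gamma_h(\theta)f(x)^p
\end{equation}
whenever $f$ is regularly varying of index $\theta>0$.

The function $f$ in the theorem is steady, so Lemma~\ref{main1} applies. Since $T(x)=o(f(x))$, we have $A(x)\sim B(x)\sim f(x)$. The theorem follows from \eqref{karamata}, applied to both $A$ and $B$, and from $S_B(x)-o(A(x)^p)\le E_a(x)\le S_A(x)$.
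\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
An integer belongs to at most $h$ of the sets $E_a$. Thus $\sum_{a\in F}E_a(x)\le h(x+1)$ for every finite $F\subseteq A$, which gives the bound for $\sum c_a$. Also $\theta\ge1/h$, and $\gamma_h$ is nonincreasing because $\Gamma'/\Gamma$ is increasing.

By \eqref{trivial} and \eqref{laplace}, it remains to show the following: if $c>0$ and $R_A(x)\ge cA(x)^p$ for all large $x$, then $c\le\Gamma(1+\theta)^p/\Gamma(1+p\theta)$. We may delete $0$ from $A$, as this changes $R_A(x)/A(x)^p$ by $o(1)$. By \eqref{laplace} and H\"older's inequality,
\begin{equation}\label{holder}
 \int_0^\infty e^{-v}R_A(tv)\,dv\le\Gamma(1+\theta)^{p-1}\int_0^\infty e^{-v}v^{-(p-1)\theta}A(tv)^p\,dv.
\end{equation}
For $0<\eps<1$ and large $X$, put
\[
 \phi(t)=t^{-p\theta}e^{-\eps|\log(t/X)|},\qquad I=\int_0^\infty A(t)^p\phi(t)\,\frac{dt}t.
\]
The integral is finite by the definition of $\theta$. Our assumption gives $\int_0^\infty R_A(t)\phi(t)\,dt/t\ge cI-O_{A,c}(X^{-\eps})$. Moreover,
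\[
 v^{p\theta}e^{-\eps|\log v|}\le\frac{\phi(x/v)}{\phi(x)}\le v^{p\theta}e^{\eps|\log v|}.
\]
Integrating \eqref{holder} against $\phi(t)\,dt/t$ and substituting $x=tv$, we obtain
\[
 \bigl(cI-O_{A,c}(X^{-\eps})\bigr)\int_0^\infty e^{-v}v^{p\theta}e^{-\eps|\log v|}\,dv
 \le\Gamma(1+\theta)^{p-1}I\int_0^\infty e^{-v}v^{\theta}e^{\eps|\log v|}\,dv.
\]
Let $X\to\infty$ along a sequence on which $A(X)=X^{\theta-o(1)}$. The range $X\le t\le2X$ shows that $I\ge X^{-o(1)}$, so the error term is $o(I)$. Dividing by $I$ and then letting $\eps\to0$ gives $c\,\Gamma(1+p\theta)\le\Gamma(1+\theta)^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Part (i) follows from Lemma~\ref{main2}.

For (ii), if $\inf_ac_a>0$, then $\sum c_a=\infty$, and Theorem~\ref{thm2} forces $A(x)^p=o(x)$. In the other direction, suppose that $f(x)^p=o(x)$. By \eqref{cond}, the function $\int_1^2f(xt)\,dt=x^{-1}\int_x^{2x}f(t)\,dt$ is steady and has the same order as $f$. Applying Lemma~\ref{main1} to it gives $A(x)\asymp B(x)\asymp f(x)$. Since $S_B(x)\ge B(x/p)^p/p!\gg f(x)^p$, we obtain $\inf_ac_a>0$.

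Finally, let $h\ge3$ and let $A$ be strongly minimal. A sum not exceeding $x$ has at most one summand greater than $x/2$. Hence, for any fixed $a\in A$,
\[
 A(x)^{h-1}\ll_aE_a(x)\le S_A(x)\le A(x)A(x/2)^{h-2}.
\]
Thus $A(x)\ll_aA(x/2)$. Together with \eqref{range}, this is \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bounds follow from Theorem~\ref{thm2}, and Theorem~\ref{thm1} gives equality for $1/h<\theta<1/p$. For $\theta=1/h$, apply Lemma~\ref{main1} with $f(x)=\alpha x^{1/h}$. By \eqref{karamata}, every element of the resulting basis satisfies
\[
 c_a\ge\gamma_h(1/h)\Bigl(\frac{\alpha}{\alpha+O_h(1)}\Bigr)^p,
\]
and we let $\alpha\to\infty$. For $\theta=1/p$, the $i$th element of $A$ is $O(i^p)$, so $\sum_{a\in A,\,a>0}a^{-1/p}$ diverges. Since $\sum c_a$ converges, no bound $c_a\gg a^{-\sigma}$ with $\sigma\le1/p$ can hold for all large $a\in A$.
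\end{proof}

\end{document}
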